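\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs,slashed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\D}{\slashed{D}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\Lspec}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Trace}{Trace}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
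\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A Weyl Inequality for the Spectral Propinquity]{A Sharp Weyl Inequality for Dirac Operators of Spectral Triples under the Spectral Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalues of Dirac operators are known to vary continuously for the spectral propinquity. We determine their modulus of continuity. If two metric spectral triples are at distance at most $\eps$, then their eigenvalues of size up to a universal multiple of $\eps^{-1/2}$ can be paired, in order and with multiplicity, so that an eigenvalue $\lambda$ moves by at most $(2+o(1))\eps^2(1+|\lambda|)^2$. The estimate is uniform over all metric spectral triples. The exponents and the constant $2$ are optimal, and for triples over $\CC$ the existence of such a pairing characterizes the spectral propinquity up to universal factors. For a single eigenvalue and its multiplicity, we prove an explicit bound on the exact range $\eps(1+|\lambda|)^2<1$, and we show that a pairing need not exist on this whole range. As applications, rectifiable paths for the spectral propinquity are isospectral, and the action functional of a nonnegative continuous function is continuous exactly when this function has compact support.
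\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Connes' approach to geometry \cite{Connes}, a space is described by a spectral triple, and much of its geometric and physical content is read from the eigenvalues of the Dirac operator. Latr\'emoli\`ere's spectral propinquity \cite{L22} is a distance between metric spectral triples, which gives a meaning to the approximation of one such geometry by others, for instance by matrix models. To compute with an approximation, one needs to know which eigenvalues it reproduces, and how accurately.

The known answers are qualitative. Latr\'emoli\`ere proved in \cite[Theorem 5.2]{L24} that, along a convergent sequence of metric spectral triples, the spectrum of the limit Dirac operator is the set of limits of sequences of eigenvalues. The same paper treats multiplicities and action functionals under additional hypotheses. The hypotheses on multiplicities were removed in \cite[Theorem 2.2]{L26}: in a compact interval whose endpoints avoid the limit spectrum, the number of eigenvalues is eventually constant, and the ordered eigenvalues converge. This is the strongest earlier result known to us. It gives no rate, and its proof, which compares Gram matrices, requires a precision depending on the number of eigenvalues involved. Quantitative results are available when the operators are compared through \emph{linear} identification maps, as in the work of Post and Zimmer \cite{PZ}, but the definition of the spectral propinquity provides no such maps.

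\medskip

We prove here an analogue of Weyl's perturbation inequality for the spectral propinquity. Consider any two metric spectral triples at distance at most $\eps$, and set
\[
 \kappa(\lambda)\coloneqq\eps(1+|\lambda|)^2 .
\]
Our main result, Theorem (\ref{main-thm}), states that their eigenvalues can be listed in increasing order, with multiplicity, as $(\lambda_k)$ and $(\mu_k)$, so that
\begin{equation}\label{intro-eq}
 |\lambda_k-\mu_k|\leq 2\eps\kappa_k\left(1+C\sqrt{\kappa_k}\right)
 \text{ whenever }\kappa_k\coloneqq\min\{\kappa(\lambda_k),\kappa(\mu_k)\}\leq C^{-2}.
\end{equation}
The constant $C$ is universal: no gap, multiplicity or dimension enters the estimate. The error is \emph{quadratic} in the distance, and the leading term $2\eps^2(1+|\lambda|)^2$ is optimal, constant included. Nothing can be said about eigenvalues with $\kappa(\lambda)\geq1$. Moreover, (\ref{intro-eq}) has a converse, Theorem (\ref{converse-thm}), so that up to universal constants it is all that the spectral propinquity implies about spectra.

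It is then natural to ask for a pairing on the whole range $\kappa<1$. Theorem (\ref{single-thm}) reaches this range for one eigenvalue at a time: an eigenvalue $\lambda$ of multiplicity $m$ of one operator forces $m$ eigenvalues of the other within distance $2\eps\kappa(\lambda)/(1-\kappa(\lambda))$. Yet Theorem (\ref{failure-thm}) shows that the simultaneous statement is false, even if displacements of a small multiple of $\eps^{-1/2}$ are allowed. A restriction of the range by a constant factor, as in (\ref{intro-eq}), is therefore necessary. We do not determine the best value of $C$.

\medskip

We first extract from a tunnel some odd, nonlinear maps which almost intertwine the Dirac operators on short spectral intervals. We then glue these maps and count eigenvalues with the Borsuk--Ulam theorem. This way of comparing dimensions goes back to Krein, Krasnoselskii and Milman \cite{KKM}, and homogeneous nonlinear maps play a similar role in Kalton and Ostrovskii's study of the Kadets distance \cite{KO}. The next two sections construct the tunnels which show optimality. We end with applications to resolvents, paths, and action functionals.

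\bigskip

We now recall the definitions which we need from \cite{L22,L24}. A \emph{quantum compact metric space} $(\A,\Lip)$ is a unital C*-algebra with a seminorm $\Lip$, defined on a dense Jordan--Lie subalgebra of its self-adjoint part, which vanishes at $1$, has a closed unit ball, satisfies the Leibniz inequality for the Jordan and Lie products, and for which
$\mathsf{mk}_\Lip(\varphi,\psi)\coloneqq\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$
metrizes the weak* topology of the state space.

\begin{definition}
A \emph{metric spectral triple} $X=(\A,\Hil,\D)$ consists of a unital C*-algebra $\A$ acting unitally on a nonzero Hilbert space $\Hil$, and a self-adjoint operator $\D$ with compact resolvent, such that $(\A,\Lip_{\D})$ is a quantum compact metric space. Here $\Lip_{\D}(a)\coloneqq\|[\D,a]\|$ is defined for those self-adjoint $a$ which preserve $\dom\D$ and have a bounded commutator with $\D$.
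\end{definition}

\begin{notation}
For such a triple, we write $\DN(x)\coloneqq\|x\|+\|\D x\|$ for $x\in\dom\D$, $B\coloneqq\{x:\DN(x)\leq1\}$, and $U^t\coloneqq\exp(it\D)$. The set $B$ is compact and invariant under $U^t$. For $S\subseteq\R$, the spectral projection of $\D$ for $S$ is $E(S)$, its range is $\Hil(S)$, and its rank is $N(S)$. When triples carry an index, so do all these objects. Inner products are linear in the second variable.
\end{notation}

A \emph{metrical C*-correspondence} $(\mathscr M,\TN,\A,\Lip,\B,\mathsf S)$ is an $\A$-$\B$ C*-correspondence $\mathscr M$ over two quantum compact metric spaces, with a densely defined norm $\TN\geq\|\cdot\|_{\mathscr M}$ whose unit ball is compact, such that $\TN(a\omega)\leq(\|a\|+\Lip(a))\TN(\omega)$, and such that $\mathsf S$ is at most $2\TN(\omega)\TN(\omega')$ on the real and imaginary parts of $\inner{\omega}{\omega'}$. A metric spectral triple gives the example $(\Hil,\DN,\A,\Lip_{\D},\CC,0)$.

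A \emph{tunnel} $\tau$ between two metric spectral triples $X_1$ and $X_2$ is a metrical C*-correspondence, with a surjective morphism $(\Pi_j,\pi_j,\theta_j)$ onto the correspondence of $X_j$ for each $j\in\{1,2\}$, for which $\DN_j$, $\Lip_{\D_j}$ and $0$ are the quotients of $\TN$, $\Lip$ and $\mathsf S$. Its \emph{extent} $\chi(\tau)$ is the largest of the four Hausdorff distances, for $\mathsf{mk}_\Lip$ or $\mathsf{mk}_{\mathsf S}$, between the state space of $\A$ or $\B$ and the set of states which factor through $\pi_j$ or $\theta_j$. For $x\in\Hil_1$ and $y\in\Hil_2$, we set
\[
 p_\tau(x,y)\coloneqq\sup_{\TN(\omega)\leq1}\left|\inner{x}{\Pi_1\omega}-\inner{y}{\Pi_2\omega}\right|,
 \qquad
 q_{\tau,\eps}(x,y)\coloneqq\sup_{|t|\leq\frac1{2\eps}}p_\tau(U_1^tx,U_2^ty).
\]

\begin{definition}[{\cite{L22}, \cite[Theorems 3.5 and 3.7]{L24}}]\label{prop-def}
The \emph{spectral propinquity} $\Lspec(X_1,X_2)$ is the minimum of $\frac{\sqrt2}2$ and of the infimum of all $\eps>0$ for which some tunnel $\tau$ satisfies
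\[
 \max\Big\{\chi(\tau),\ \sup_{x\in B_1}\inf_{y\in B_2}q_{\tau,\eps}(x,y),\ \sup_{y\in B_2}\inf_{x\in B_1}q_{\tau,\eps}(x,y)\Big\}<\eps .
\]
\end{definition}

\begin{remark}
This is the version of the spectral propinquity used in \cite{L26}. We have centered the time interval of length $1/\eps$, which changes nothing since $U_j^tB_j=B_j$. The original distance of \cite{L22} lies between $\frac12\Lspec$ and $\Lspec$ by \cite[Theorem 3.5]{L24}, so our eigenvalue estimates hold for it with $\eps$ doubled. These estimates use neither the extent nor the Leibniz inequalities, so they also hold with the relaxed Leibniz inequalities allowed in \cite{L24}.
\end{remark}

\begin{convention}
Unless stated otherwise, $\eps\in(0,\frac{\sqrt2}2)$. We always write $T\coloneqq\frac1{2\eps}$ and $\kappa(\lambda)\coloneqq\eps(1+|\lambda|)^2$, with $\kappa(\pm\infty)=\infty$. Note that $\eps\leq\kappa(\lambda)$ for all $\lambda$.
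\end{convention}

\section{Nonlinear Transfer of Spectral Subspaces along Tunnels}

A tunnel compares vectors through the norm dual to the graph norm,
\[
 \|x\|_*\coloneqq\sup_{\xi\in B}|\inner{x}{\xi}| .
\]
We begin with its elementary properties.

\begin{lemma}\label{dual-lemma}
Let $(\A,\Hil,\D)$ be a metric spectral triple.
\begin{enumerate}
\item If $g:\R\to\CC$ is bounded, then $g(\D)$ has norm at most $\sup|g|$, both for $\DN$ and for $\|\cdot\|_*$.
\item For all $x\in\dom\D$, we have $\|(1+|\D|)x\|\leq\DN(x)$.
\item If $x\in\Hil(S)$ and $0<m\leq1+|\lambda|\leq M$ for all $\lambda\in S$, then $\DN(x)\leq M\|x\|$ and $M^{-1}\|x\|\leq\|x\|_*\leq m^{-1}\|x\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds for $\DN$ since $g(\D)$ commutes with $\D$, and for $\|\cdot\|_*$ by taking adjoints. Assertion (2) is the triangle inequality. In (3), $\|\D x\|\leq(M-1)\|x\|$ gives the first inequality, and testing against $x/\DN(x)$ gives the second. By (2), $\|x\|_*\leq\|(1+|\D|)^{-1}x\|$, which gives the third.
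\end{proof}

It is convenient to collect our standing notation in one place.

\begin{hypothesis}\label{hyp}
Let $X_j=(\A_j,\Hil_j,\D_j)$, for $j\in\{1,2\}$, be metric spectral triples with $\Lspec(X_1,X_2)<\eps$. We fix a tunnel $\tau$ satisfying the inequality of Definition (\ref{prop-def}) for $\eps$, and we write $p\coloneqq p_\tau$ and $q\coloneqq q_{\tau,\eps}$.
\end{hypothesis}

Both $p$ and $q$ are seminorms on $\Hil_1\oplus\Hil_2$, bounded by $\|x\|+\|y\|$. The image under $\Pi_j$ of the unit ball of $\TN$ lies between $\{\DN_j<1\}$ and $B_j$. Therefore
\begin{equation}\label{p-eq}
 p(x,0)=\|x\|_*,\qquad p(0,y)=\|y\|_*,\qquad \big|\|x\|_*-\|y\|_*\big|\leq p(x,y).
\end{equation}

The next lemma is the source of the factor $\eps^2$: an error $\eps$ over a time $1/\eps$ allows only an error of order $\eps^2$ in frequency. Averaging over time is a classical way to compare the generators of nearby groups \cite{BR}. The proof of (\ref{tail-eq}) adapts to nonlinear maps the argument behind the $\sin\theta$ theorem of Davis and Kahan \cite{DK}. We write $\sinc s=\frac{\sin s}{s}$, with $\sinc 0=1$.

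\begin{lemma}\label{transfer-lemma}
Assume Hypothesis (\ref{hyp}). Let $I$ be an interval with center $c$ and half-length $\rho\in[0,\eps]$, and let $\gamma\coloneqq1/\sinc(T\rho)$. There is a continuous, odd, positively homogeneous map $f_I:\Hil_1(I)\to\Hil_2$, with values in $\dom\D_2$, such that for all $x\in\Hil_1(I)$ and $R>\rho$, the vector $y=f_I(x)$ satisfies
\begin{align}
 p(x,y)&\leq\gamma\eps\,\DN_1(x),\label{zero-eq}\\
 p\big((\D_1-c)x,(\D_2-c)y\big)&\leq2\gamma\eps^2\,\DN_1(x),\label{one-eq}\\
 \big\|E_2(\{\lambda:|\lambda-c|\geq R\})y\big\|_*&\leq\gamma\eps\,\frac{2\eps+\rho}{R-\rho}\,\DN_1(x).\label{tail-eq}
\end{align}
\end{lemma}

\begin{proof}
The space $\Hil_1(I)$ is finite dimensional, so $\Sigma\coloneqq\{x\in\Hil_1(I):\DN_1(x)=1\}$ is compact. For each $x\in\Sigma$, there is $y\in\Hil_2$ with $q(x,y)<\eps$, and the same $y$ works on a neighborhood of $x$. As $q$ is convex, a finite partition of unity gives a continuous $g:\Sigma\to\Hil_2$ with $q(x,g(x))\leq\eps$. Replacing $g(x)$ by $\frac12(g(x)-g(-x))$ preserves this inequality and makes $g$ odd. We extend $g$ to $\Hil_1(I)$ by positive homogeneity, so that $q(x,g(x))\leq\eps\DN_1(x)$.

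For $j\in\{1,2\}$, let $S_j\coloneqq\sinc(T(\D_j-c))$. Its range lies in $\dom\D_j$, and
\begin{equation}\label{average-eq}
 S_j=\frac1{2T}\int_{-T}^Te^{-itc}U_j^t\,dt,\qquad
 (\D_j-c)S_j=\frac{e^{-iTc}U_j^T-e^{iTc}U_j^{-T}}{2iT},
\end{equation}
the integral being taken in the strong topology. Since $T\rho\leq\frac12$, each $x\in\Hil_1(I)$ is $S_1\tilde x$ for a unique $\tilde x\in\Hil_1(I)$, and $\DN_1(\tilde x)\leq\gamma\DN_1(x)$. We set $f_I(x)\coloneqq S_2\,g(\tilde x)$. By (\ref{average-eq}), the left-hand sides of (\ref{zero-eq}) and (\ref{one-eq}) are at most $q(\tilde x,g(\tilde x))$ and $T^{-1}q(\tilde x,g(\tilde x))$, respectively. This proves both inequalities.

Let $Q$ be the projection in (\ref{tail-eq}), and let $M\coloneqq\sup\{\|Qf_I(x)\|_*:\DN_1(x)\leq1\}$, which is finite. Let $x\in\Hil_1(I)$ with $\DN_1(x)\leq1$, and set $y=f_I(x)$ and $x'=(\D_1-c)x$. Then $x'\in\Hil_1(I)$ and $\DN_1(x')\leq\rho$. By (\ref{p-eq}), (\ref{one-eq}) and (\ref{zero-eq}),
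\[
 \|(\D_2-c)y-f_I(x')\|_*\leq p(x',(\D_2-c)y)+p(x',f_I(x'))\leq\gamma\eps(2\eps+\rho).
\]
Hence, by Lemma (\ref{dual-lemma}),
\[
 R\|Qy\|_*\leq\|Q(\D_2-c)y\|_*\leq\rho M+\gamma\eps(2\eps+\rho).
\]
Taking the supremum over $x$ gives $(R-\rho)M\leq\gamma\eps(2\eps+\rho)$, which is (\ref{tail-eq}).
\end{proof}

\section{A Weyl Inequality for Metric Spectral Triples}

We now count eigenvalues, first in short intervals and then in arbitrary ones. We use the Borsuk--Ulam theorem in the following form: a continuous odd map from the unit sphere of a finite dimensional normed space to a vector space of smaller dimension has a zero.

The statements of this section assume $\Lspec(X_1,X_2)\leq\eps$. In proving Propositions (\ref{short-prop}) and (\ref{long-prop}), we may assume Hypothesis (\ref{hyp}) instead. Indeed, their assumptions persist when $\eps$ is slightly increased, and slightly enlarging a compact interval does not change the number of eigenvalues in it.

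\begin{proposition}\label{short-prop}
Let $\Lspec(X_1,X_2)\leq\eps$. Let $I=[c-\rho,c+\rho]$ with $0\leq\rho\leq\eps$, let $\gamma=1/\sinc(T\rho)$, and let $\kappa_I\coloneqq\max_I\kappa$. If $\gamma\kappa_I<1$, then
\[
 N_1(I)\leq N_2([c-\rho-\delta,c+\rho+\delta]),\quad\text{where }\delta\coloneqq(2\eps+\rho)\frac{\gamma\kappa_I}{1-\gamma\kappa_I}.
\]
\end{proposition}

\begin{proof}
Let $J$ be the larger interval, and suppose that $N_2(J)<N_1(I)$. By the Borsuk--Ulam theorem, there is $x\in\Hil_1(I)$ with $\DN_1(x)=1$ such that $y=f_I(x)$ satisfies $E_2(J)y=0$. As $\Sp(\D_2)$ is closed and discrete, $y\in\Hil_2(\{|\lambda-c|\geq R\})$ for some $R>\rho+\delta$. Lemma (\ref{dual-lemma}) gives $\|x\|_*\geq\eps/\kappa_I$. By (\ref{p-eq}), (\ref{zero-eq}) and (\ref{tail-eq}),
\[
 \frac{\eps}{\kappa_I}-\gamma\eps\leq\|y\|_*<\gamma\eps\,\frac{2\eps+\rho}{\delta}=\frac{\eps}{\kappa_I}-\gamma\eps,
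\]
which is absurd.
\end{proof}

The case $\rho=0$ is our first theorem.

\begin{theorem}\label{single-thm}
Let $X_1$ and $X_2$ be metric spectral triples with $\Lspec(X_1,X_2)\leq\eps$. If $\lambda$ is an eigenvalue of $\D_1$ of multiplicity $m$, and if $\eps(1+|\lambda|)^2<1$, then $\D_2$ has at least $m$ eigenvalues $\mu$, counted with multiplicity, such that
\[
 |\lambda-\mu|\leq\frac{2\eps^2(1+|\lambda|)^2}{1-\eps(1+|\lambda|)^2}.
\]
\end{theorem}

Theorem (\ref{single-thm}) may assign the same eigenvalues of $\D_2$ to different eigenvalues of $\D_1$. To exclude this, we must count in long intervals. We cut such an interval into pieces of length about $\eps\sqrt{\kappa}$, and glue the maps of Lemma (\ref{transfer-lemma}) after truncating them, so that each piece only interacts with its two neighbors. The errors then do not accumulate.

\begin{proposition}\label{long-prop}
There are universal constants $\kappa_0,C_0>0$ with the following property. If $\Lspec(X_1,X_2)\leq\eps$, and if $\kappa<\kappa_0$ on $[\alpha,\beta]$, then
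\[
 N_1([\alpha,\beta])\leq N_2([\alpha-\delta(\alpha),\beta+\delta(\beta)]),
\]
where $\delta(\lambda)\coloneqq2\eps\kappa(\lambda)\big(1+C_0\sqrt{\kappa(\lambda)}\big)$.
\end{proposition}

\begin{proof}
In this proof, $O(u)$ denotes a quantity bounded in modulus by a universal multiple of $u$, once $\kappa_0$ is below a universal threshold. These multiples do not depend on $C_0$, which is chosen last. Recall that $\eps\leq\kappa<\kappa_0$ on $[\alpha,\beta]$.

Let $h\coloneqq\eps^{3/2}$ and $s(\lambda)\coloneqq\int_0^\lambda\frac{du}{1+|u|}$, so that $1+|\lambda|=e^{|s(\lambda)|}$. Then
\begin{equation}\label{slow-eq}
 |s(\lambda)-s(\lambda')|\leq2h\implies e^{-2h}\leq\frac{1+|\lambda'|}{1+|\lambda|}\leq e^{2h},
\end{equation}
and $h(1+|\lambda|)=\eps\sqrt{\kappa(\lambda)}$.

Suppose first that $s(\beta)-s(\alpha)\leq2h$. For $I=[\alpha,\beta]$ and $\lambda\in\{\alpha,\beta\}$, the quantities of Proposition (\ref{short-prop}) satisfy $\rho=O(\eps\sqrt{\kappa(\lambda)})$, $\gamma=1+O(\kappa(\lambda))$ and $\kappa_I=(1+O(\eps))\kappa(\lambda)$. That proposition thus applies, with $\delta=2\eps\kappa(\lambda)(1+O(\sqrt{\kappa(\lambda)}))$, and gives our conclusion.

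\medskip
\emph{Step 1: the partition.} We now assume $s(\beta)-s(\alpha)>2h$, and we let $n\coloneqq\lceil(s(\beta)-s(\alpha))/h\rceil\geq3$. We partition $[\alpha,\beta]$ into consecutive intervals $I_1,\dots,I_n$ whose images under $s$ have the same length, which lies in $[\frac23h,h]$. Let $c_j$ and $\rho_j$ be the center and half-length of $I_j$, and set
\[
 m_j\coloneqq1+|c_j|,\qquad\sigma_j\coloneqq\sqrt{\kappa(c_j)}=\sqrt\eps\,m_j .
\]
By (\ref{slow-eq}), if $|j-k|\leq1$, then
\begin{equation}\label{size-eq}
 m_k=(1+O(\eps))m_j\quad\text{and}\quad\tfrac14\eps\sigma_j\leq\rho_k\leq\eps\sigma_j\leq\tfrac12\eps .
\end{equation}
In particular, $\gamma_j\coloneqq1/\sinc(T\rho_j)=1+O(\sigma_j^2)$, and neighboring centers are at distance at most $\eps$. By Lemma (\ref{dual-lemma}), for $i\in\{1,2\}$,
\begin{equation}\label{compare-eq}
 w\in\Hil_i([c_j-2\eps,c_j+2\eps])\implies m_j\|w\|_*=(1+O(\eps))\|w\| .
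\end{equation}

\medskip
\emph{Step 2: local estimates.} For $x\in\Hil_1([\alpha,\beta])$, we set
\[
 x_j\coloneqq E_1(I_j)x,\qquad y_j\coloneqq f_{I_j}(x_j),\qquad u_j\coloneqq E_2((c_j-\eps,c_j+\eps))y_j .
\]
We have $\DN_1(x_j)\leq(1+\eps)m_j\|x_j\|$. By (\ref{tail-eq}) with $R=\eps$, we get $\|y_j-u_j\|_*=O(\eps m_j)\|x_j\|$. Together with (\ref{zero-eq}), this gives
\begin{equation}\label{pu-eq}
 m_j\,p(x_j,u_j)=O(\sigma_j^2)\|x_j\| .
\end{equation}
We claim that, for all $j$, and all $k\in\{1,\dots,n\}$ with $|j-k|=1$,
\begin{align}
 \|u_j\|&=(1+O(\sigma_j^2))\|x_j\|,\label{a-eq}\\
 \inner{u_j}{u_k}&=O(\sigma_j^2)\|x_j\|\|x_k\|,\label{b-eq}\\
 \|E_2(\{|\lambda-c_j|\geq|c_k-c_j|\})u_j\|&=O(\sigma_j)\|x_j\|,\label{c-eq}\\
 \|(\D_2-c_j)u_j\|&\leq(1+O(\sigma_j^2))(\rho_j+2\eps\sigma_j^2)\|x_j\|.\label{d-eq}
\end{align}
Estimate (\ref{a-eq}) follows from (\ref{p-eq}), (\ref{compare-eq}) and (\ref{pu-eq}), since $\eps\leq\sigma_j^2$.

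For (\ref{b-eq}), positive homogeneity lets us assume $\|x_j\|=\|x_k\|=1$. If $|\zeta|=1$, then $\|x_j+\zeta x_k\|=\sqrt2$, while $m_j\,p(x_j+\zeta x_k,u_j+\zeta u_k)=O(\sigma_j^2)$ by (\ref{pu-eq}). Both vectors satisfy (\ref{compare-eq}), so $\|u_j+\zeta u_k\|^2=2+O(\sigma_j^2)$. Expanding the square and using (\ref{a-eq}), we get $\Re(\zeta\inner{u_j}{u_k})=O(\sigma_j^2)$ for every such $\zeta$.

For (\ref{c-eq}), we apply (\ref{tail-eq}) with $R=|c_k-c_j|=\rho_j+\rho_k$. By (\ref{compare-eq}), the left-hand side of (\ref{c-eq}) is $O(m_j^2\eps^2/\rho_k)\|x_j\|$, and we conclude by (\ref{size-eq}).

Last, Lemma (\ref{dual-lemma}), (\ref{p-eq}) and (\ref{one-eq}) give
\[
 \|(\D_2-c_j)u_j\|_*\leq\|(\D_2-c_j)y_j\|_*\leq\rho_j\|x_j\|_*+2\gamma_j\eps^2\DN_1(x_j).
\]
Multiplying by $m_j$ and using (\ref{compare-eq}) yields (\ref{d-eq}).

\medskip
\emph{Step 3: gluing.} Let $J_1\coloneqq[\alpha-\delta(\alpha),c_2)$, let $J_n\coloneqq(c_{n-1},\beta+\delta(\beta)]$, and let $J_j\coloneqq(c_{j-1},c_{j+1})$ for $1<j<n$. We set
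\[
 v_j\coloneqq E_2(J_j)u_j,\qquad\Phi(x)\coloneqq\sum_{j=1}^nv_j .
\]
The map $\Phi:\Hil_1([\alpha,\beta])\to\Hil_2([\alpha-\delta(\alpha),\beta+\delta(\beta)])$ is continuous and odd. By the Borsuk--Ulam theorem, it suffices to show that $\Phi$ only vanishes at $0$.

If $|j-k|\geq2$, then $J_j\cap J_k=\emptyset$, so $v_j\perp v_k$. Moreover, $J_j\cap J_{j+1}=(c_j,c_{j+1})$. Thus, by (\ref{a-eq}), (\ref{b-eq}) and (\ref{c-eq}),
\begin{equation}\label{neighbor-eq}
\begin{split}
 \inner{v_j}{v_{j+1}}&=\inner{u_j}{u_{j+1}}-\inner{u_j}{E_2((-\infty,c_j])u_{j+1}}-\inner{E_2([c_{j+1},\infty))u_j}{u_{j+1}}\\
 &=O(\sigma_j)\|x_j\|\|x_{j+1}\| .
\end{split}
\end{equation}

Suppose that $\Phi(x)=0$ with $x\neq0$, and normalize $x$ so that $\max_j\|x_j\|=1$. Let $1<j<n$. By (\ref{a-eq}) and (\ref{c-eq}), we have $\|v_j\|\geq\frac12\|x_j\|$. From $\inner{v_j}{\Phi(x)}=0$ and (\ref{neighbor-eq}), we also have $\|v_j\|^2=O(\sigma_j)\|x_j\|$. Therefore
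\begin{equation}\label{interior-eq}
 \|x_j\|=O(\sigma_j)\quad\text{for }1<j<n .
\end{equation}
For $\kappa_0$ small enough, the maximum of $\|x_j\|$ is thus reached at $j=1$ or $j=n$. The two cases are symmetric, and we assume $\|x_1\|=1$.

\medskip
\emph{Step 4: the endpoint.} As $n\geq3$, (\ref{interior-eq}) applies to $j=2$. From $0=\inner{v_1}{\Phi(x)}=\|v_1\|^2+\inner{v_1}{v_2}$, we deduce $\|v_1\|\leq\|v_2\|\leq\|u_2\|=O(\sigma_1)$. Now $u_1$ is the orthogonal sum of
\[
 u^-\coloneqq E_2((-\infty,\alpha-\delta(\alpha)))u_1,\qquad v_1,\qquad\text{and}\qquad E_2([c_2,\infty))u_1 .
\]
The last vector has norm $O(\sigma_1)$ by (\ref{c-eq}). Hence $\|u^-\|^2=1+O(\sigma_1^2)$, by (\ref{a-eq}). Since $c_1=\alpha+\rho_1$, estimate (\ref{d-eq}) gives
\[
 (\rho_1+\delta(\alpha))\|u^-\|\leq\|(\D_2-c_1)u_1\|\leq(1+O(\sigma_1^2))(\rho_1+2\eps\sigma_1^2).
\]
As $\rho_1\leq\eps\sigma_1$, we conclude that
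\[
 \delta(\alpha)\leq2\eps\sigma_1^2+O(\eps\sigma_1^3)=2\eps\kappa(\alpha)\big(1+O(\sqrt{\kappa(\alpha)})\big).
\]
This contradicts the definition of $\delta$ when $C_0$ exceeds the last implied constant.
\end{proof}

It remains to turn these inequalities into a pairing. This is a familiar step in the study of distances between unitary orbits (see \cite{PZ} and its references), and we give a direct argument. As in \cite{Nowaczyk}, we index spectra by $\Z$.

\begin{definition}
An \emph{enumeration} of the spectrum of $\D$ is a nondecreasing sequence $(\lambda_k)_{k\in\Z}$ in $[-\infty,\infty]$ which takes each real value $\lambda$ exactly $N(\{\lambda\})$ times.
\end{definition}

Enumerations exist, are unique up to a shift of the index, and tend to $\pm\infty$ as $k\to\pm\infty$. Infinite values only occur when $\D$ is bounded above or below.

\begin{theorem}\label{main-thm}
There is a universal constant $C\geq3$ with the following property. If $X_1$ and $X_2$ are metric spectral triples with $\Lspec(X_1,X_2)\leq\eps$, then there are enumerations $(\lambda_k)_{k\in\Z}$ and $(\mu_k)_{k\in\Z}$ of the spectra of $\D_1$ and $\D_2$ such that, whenever
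\[
 \kappa_k\coloneqq\eps\big(1+\min\{|\lambda_k|,|\mu_k|\}\big)^2\leq C^{-2},
\]
both $\lambda_k$ and $\mu_k$ are finite, and
\[
 |\lambda_k-\mu_k|\leq2\eps\kappa_k\left(1+C\sqrt{\kappa_k}\right)\leq4\eps\kappa_k .
\]
\end{theorem}

\begin{proof}
We keep the notation $\kappa_0$, $C_0$ and $\delta$ of Proposition (\ref{long-prop}). Let $\kappa'\coloneqq\min\{\frac12\kappa_0,C_0^{-2},\frac14\}$. We will take $C^{-2}\leq\kappa'/16$, so there is nothing to prove unless $\eps\leq\kappa'/16$. There is then $w\geq3$ with $\kappa(w)=\kappa'$, and $\delta\leq\eps$ on $[-w,w]$.

Choose any two enumerations, and let $\bar\lambda_k$ and $\bar\mu_k$ be the points of $[-w,w]$ nearest to $\lambda_k$ and $\mu_k$. For $a,b\in[-w,w]$, write $a\prec b$ when $b-a>\max\{\delta(a),\delta(b)\}$. If $n$ is large, then for each $k$ we have $\bar\lambda_k=-w$ or $\bar\mu_{k+n}=w$, so $\bar\mu_{k+n}\prec\bar\lambda_k$ never holds. If $-n$ is large, then $\bar\mu_{k+n}=-w\prec w=\bar\lambda_k$ for some $k$. After shifting $(\mu_k)$, we may thus assume that $\bar\mu_k\prec\bar\lambda_k$ holds for no $k$, while $\bar\mu_{i-1}\prec\bar\lambda_i$ holds for some $i$.

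Suppose that $\bar\lambda_l\prec\bar\mu_l$ for some $l$. If $i\leq l$, then $[\bar\lambda_i,\bar\lambda_l]$ lies in $(-w,w)$, and contains at least $l-i+1$ eigenvalues of $\D_1$. Its enlargement in Proposition (\ref{long-prop}) lies in $(\bar\mu_{i-1},\bar\mu_l)$, which contains at most $l-i$ eigenvalues of $\D_2$. This is a contradiction. If $l<i$, then $[\bar\mu_l,\bar\mu_{i-1}]$ lies in $(-w,w)$, and contains at least $i-l$ eigenvalues of $\D_2$. Its enlargement lies in $(\bar\lambda_l,\bar\lambda_i)$, which contains at most $i-l-1$ eigenvalues of $\D_1$. This contradicts Proposition (\ref{long-prop}) with $X_1$ and $X_2$ exchanged. Hence
\[
 \forall k\in\Z\qquad|\bar\lambda_k-\bar\mu_k|\leq\max\{\delta(\bar\lambda_k),\delta(\bar\mu_k)\}\leq\eps .
\]

If $\kappa_k\leq\kappa'/16$, then $\min\{|\lambda_k|,|\mu_k|\}+\eps<w$, so $\bar\lambda_k=\lambda_k$ and $\bar\mu_k=\mu_k$. Both $\kappa(\lambda_k)$ and $\kappa(\mu_k)$ are then at most $(1+\eps)^2\kappa_k$, so
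\[
 |\lambda_k-\mu_k|\leq2\eps\kappa_k(1+\eps)^2\left(1+2C_0\sqrt{\kappa_k}\right).
\]
Since $\eps\leq\kappa_k\leq1$, the theorem follows for $C$ large enough.
\end{proof}

Applied along a convergent sequence, Theorem (\ref{main-thm}) gives \cite[Theorem 5.2]{L24} and \cite[Theorem 2.2]{L26}, together with a rate of convergence.

\section{Optimality of the Estimates and a Converse}

All our examples rely on one construction of tunnels. For $z=(x,y)$ and $z'=(x',y')$ in $\Hil_1\oplus\Hil_2$, we write
\[
 [z,z']_t\coloneqq\inner{x}{U_1^tx'}-\inner{y}{U_2^ty'} .
\]

\begin{lemma}\label{tunnel-lemma}
Let $X_j=(\A,\Hil_j,\D_j)$, for $j\in\{1,2\}$, be metric spectral triples over the same C*-algebra, with $\Lip_{\D_1}=\Lip_{\D_2}\eqqcolon\Lip$. Let $\mathcal R\subseteq B_1\times B_2$ be such that:
\begin{enumerate}
\item the coordinate projections map $\mathcal R$ onto $B_1$ and onto $B_2$,
\item $|[z,z']_t|\leq\eps$ for all $z,z'\in\mathcal R$ and $|t|\leq T$,
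\item either $\A=\CC$, or $a\mathcal R\subseteq\mathcal R$ whenever $\|a\|+\Lip(a)\leq1$.
\end{enumerate}
Then $\Lspec(X_1,X_2)\leq\eps$.
\end{lemma}

\begin{proof}
Let $K$ be the closed absolutely convex hull of $\mathcal R\cup\frac\eps2(B_1\times B_2)$. It is a compact subset of $B_1\times B_2$. Since $[\cdot,\cdot]_t$ is sesquilinear and bounded by $2$ on $B_1\times B_2$, the inequality in (2) holds on $K$. If $\|a\|+\Lip(a)\leq1$, then $aB_j\subseteq B_j$, and so $aK\subseteq K$ by (3).

We regard $\Hil_1\oplus\Hil_2$ as a Hilbert module over $\CC^2$, with the diagonal left action of $\A$. Let $\TN$ be the gauge of $K$, which is a norm on $\dom\D_1\oplus\dom\D_2$, and let $\mathsf S(b_1,b_2)\coloneqq|b_1-b_2|/\eps$. The above properties of $K$, with $t=0$, show that $(\Hil_1\oplus\Hil_2,\TN,\A,\Lip,\CC^2,\mathsf S)$ is a metrical C*-correspondence. By (1), the quotient of $\TN$ on $\Hil_j$ is $\DN_j$. The coordinate projections and the identity of $\A$ thus define a tunnel $\tau$, whose extent is $\eps$.

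For $z\in\mathcal R$, we have $q_{\tau,\eps}(z)=\sup\{|[z,z']_t|:z'\in K,|t|\leq T\}\leq\eps$. By (1), $\tau$ satisfies the inequality of Definition (\ref{prop-def}) for every $\eps'>\eps$.
\end{proof}

We first show that the leading term $2\eps\kappa$ in Theorems (\ref{single-thm}) and (\ref{main-thm}) cannot be lowered at any $\lambda$, and that it is asymptotically attained near every triple.

\begin{proposition}\label{constant-prop}
\leavevmode
\begin{enumerate}
\item For all $\lambda\in\R$, there is $\mu\in\R$ such that $\Lspec((\CC,\CC,\lambda),(\CC,\CC,\mu))\leq\eps$ and $|\lambda-\mu|=2\eps\kappa(\lambda)/(1+4\eps)$.
\item If $(\A,\Hil,\D)$ is a metric spectral triple, and $m\coloneqq1+\min\{|\lambda|:\lambda\in\Sp(\D)\}$, then
\[
 \Lspec((\A,\Hil,\D),(\A,\Hil,\D+s))\sim\frac1m\sqrt{\frac{|s|}2}\quad\text{as }s\to0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\D_1=\D$, $\D_2=\D+s$ and $\theta=(1+|s|)^{-1}$. The set
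\[
 \mathcal R\coloneqq\{(x,\theta x):x\in B_1\}\cup\{(\theta y,y):y\in B_2\}
\]
lies in $B_1\times B_2$ and satisfies (1) and (3) of Lemma (\ref{tunnel-lemma}). On $\mathcal R$, the number $[z,z']_t$ is the product of some $\inner{\xi}{U_1^t\xi'}$, with $\xi,\xi'\in B_1\cup B_2$, and of one of $1-\theta^2e^{its}$, $\theta(1-e^{its})$, $\theta^2-e^{its}$. If $r$ is the largest norm of a vector in $B_1\cup B_2$, then $|[z,z']_t|\leq r^2|s|(T+2)$ for $|t|\leq T$. The two triples are therefore at distance at most $\eps$ as soon as
\[
 r^2|s|(1+4\eps)\leq2\eps^2 .
\]
For (1), we take $s$ with $s\lambda\geq0$, so that $r=(1+|\lambda|)^{-1}$. For (2), we have $r\leq(m-|s|)^{-1}$ when $|s|<1$, which gives the upper estimate. For small $s$, an eigenvalue of $\D$ of least modulus is at distance $|s|$ from $\Sp(\D+s)$, so Theorem (\ref{single-thm}) gives the lower estimate.
\end{proof}

Next, the range $\kappa<1$ of Theorem (\ref{single-thm}) is exact: beyond it, eigenvalues can be created at will.

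\begin{proposition}\label{range-prop}
Let $X=(\A,\Hil,\D)$ be a metric spectral triple, and let $\lambda_0$ be an eigenvalue of $\D$ of least modulus. Let $n\geq1$, and let $\mu\in\R$ satisfy $|\mu|\geq|\lambda_0|$ and $\kappa(\mu)\geq1$. There is a metric spectral triple $(\A,\Hil\oplus\Hil',\D\oplus\D')$, at distance at most $\eps$ from $X$, such that $\mu$ is an eigenvalue of $\D'$ of multiplicity at least $n$.
\end{proposition}

\begin{proof}
Let $M=\sqrt{\mu^2-\lambda_0^2}$. Let $\D'$ be the direct sum of $n$ copies of the operator
\[
 \begin{pmatrix}\D&M\\M&-\D\end{pmatrix}
\]
on $\Hil\oplus\Hil$, where $\A$ acts diagonally. Then $\Lip_{\D\oplus\D'}=\Lip_{\D}$. The eigenvalues of $\D'$ are $\pm\sqrt{\lambda^2+M^2}$ for $\lambda\in\Sp(\D)$, so those of least modulus are $\pm\mu$, with multiplicity at least $n$. We apply Lemma (\ref{tunnel-lemma}) to $\D_1=\D$, $\D_2=\D\oplus\D'$ and $\mathcal R=\{(x,(x,\xi)):(x,\xi)\in B_2\}$. On $\mathcal R$, we have $|[z,z']_t|=|\inner{\xi}{e^{it\D'}\xi'}|\leq(1+|\mu|)^{-2}\leq\eps$.
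\end{proof}

We now show that Theorem (\ref{main-thm}) captures, up to constants, all the spectral information contained in the spectral propinquity. Note that $(\CC,\Hil,\D)$ is a metric spectral triple for every self-adjoint $\D$ with compact resolvent.

\begin{definition}
For $\eps\in(0,1]$, an \emph{$\eps$-pairing} of $\D_1$ and $\D_2$ is a bijection between two subfamilies of their eigenvalues, listed with multiplicity, such that $|\lambda-\mu|\leq\eps\min\{\kappa(\lambda),\kappa(\mu)\}$ for each pair $(\lambda,\mu)$, and $\kappa(\lambda)\geq1$ for each unpaired eigenvalue $\lambda$ of either operator. We let $\mathsf d(\D_1,\D_2)$ be the infimum of all $\eps\in(0,1]$ for which an $\eps$-pairing exists. (The empty bijection is a $1$-pairing.)
\end{definition}

\begin{theorem}\label{converse-thm}
For all metric spectral triples $X_1$ and $X_2$, we have $\mathsf d(\D_1,\D_2)\leq C^2\Lspec(X_1,X_2)$. If $\A_1=\A_2=\CC$, then moreover $\Lspec(X_1,X_2)\leq3\,\mathsf d(\D_1,\D_2)$.
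\end{theorem}

\begin{proof}
If $\Lspec(X_1,X_2)\leq\eps\leq C^{-2}$, then the pairs $(\lambda_k,\mu_k)$ of Theorem (\ref{main-thm}) with $\kappa_k\leq C^{-2}$ form a $C^2\eps$-pairing. As $\mathsf d\leq1$, the first inequality follows.

For the second, consider an $\eps$-pairing. We may assume $3\eps<\frac{\sqrt2}2$. We discard the pairs for which $\min\{\kappa(\lambda),\kappa(\mu)\}\geq1$. We still have an $\eps$-pairing, and its pairs satisfy $|\lambda-\mu|\leq\eps(1+\min\{|\lambda|,|\mu|\})$. Fix orthonormal eigenbases, and let $V:\Hil_1\to\Hil_2$ send each paired basis vector to its partner, and the others to $0$. By Lemma (\ref{dual-lemma}), $\|(\D_2V-V\D_1)x\|\leq\eps\DN_1(x)$, so $\DN_2(Vx)\leq(1+\eps)\DN_1(x)$. The same holds for $V^*$. With $\theta=(1+\eps)^{-1}$, we thus have
\[
 \mathcal R\coloneqq\{(x,\theta Vx):x\in B_1\}\cup\{(\theta V^*y,y):y\in B_2\}\subseteq B_1\times B_2 .
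\]

Let $|t|\leq T$. For two elements of the first set, $[z,z']_t=\sum_\lambda\overline{x_\lambda}x'_\lambda g_\lambda$ in the eigenbasis of $\D_1$. Here $|g_\lambda|=1\leq\kappa(\lambda)$ if $\lambda$ is unpaired, and
\[
 |g_\lambda|=|e^{it\lambda}-\theta^2e^{it\mu}|\leq2\eps+\tfrac12\kappa(\lambda)\leq3\kappa(\lambda)
\]
if $\lambda$ is paired with $\mu$. Hence $|[z,z']_t|\leq3\eps\|(1+|\D_1|)x\|\|(1+|\D_1|)x'\|\leq3\eps$. Two elements of the second set are handled symmetrically. For one element of each set, we get a sum over pairs, with coefficients bounded by $|e^{it\lambda}-e^{it\mu}|\leq\eps(1+|\lambda|)(1+|\mu|)$, so $|[z,z']_t|\leq\eps$. Lemma (\ref{tunnel-lemma}), with $3\eps$ in place of $\eps$, gives $\Lspec(X_1,X_2)\leq3\eps$.
\end{proof}

\section{Failure of the Pairing at the Edge of the Range}

In view of Theorem (\ref{single-thm}), one may expect that all eigenvalues with $\kappa<1$ can be paired, with displacements at most $\eps$ times some function of $\kappa$. We now disprove this. We use a nonlinear map which compresses $n+1$ coordinates into $n$ by moving each of them at most one step. This map only degenerates on vectors shared between the first and last coordinates, and these vectors can be sent to a distant frequency.

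\begin{lemma}\label{F-lemma}
Let $n\geq1$, and let $\Sigma$ be the unit sphere of $\CC^{n+1}$, with coordinates indexed by $0,\dots,n$. There is a map $F:\Sigma\to\CC^{n+1}$ such that, for all $x,x'\in\Sigma$:
\begin{enumerate}
\item $\frac18\leq\|F(x)\|^2\leq1$, and $F(\zeta x)=\zeta F(x)$ whenever $|\zeta|=1$,
\item $\|F(x)-F(x')\|\leq8\|x-x'\|^{1/2}$,
\item if $a<b$, $\lambda_j=a+\frac jn(b-a)$, and
\[
 \D_1=\mathrm{diag}(\lambda_0,\dots,\lambda_n),\qquad\D_2=\mathrm{diag}(\lambda_0,\dots,\lambda_{n-1},2b-a),
\]
then $\|F(U_1^tx)-U_2^tF(x)\|\leq|t|\frac{b-a}n$ for all $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\nu\in[0,\infty)^{n+1}$ and $s\geq0$, let
\[
 \phi_j(\nu,s)\coloneqq\min\Big\{\nu_j,\ \max\Big\{0,s-\sum_{i<j}\nu_i\Big\}\Big\}.
\]
Thus $\phi$ collects the mass of $\nu$ from the left until $s$ is reached, and $\sum_j\phi_j=\min\{s,\sum_j\nu_j\}$. For $x\in\Sigma$, we take $\nu_j=|x_j|^2$ and $s=\nu_n$. Writing $x_j=|x_j|\sgn x_j$ with $|\sgn x_j|=1$, we set
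\[
 l_j\coloneqq\sqrt{\phi_j}\,\sgn x_j,\qquad r_j\coloneqq\sqrt{\nu_j-\phi_j}\,\sgn x_j,
\]
and
\[
 F(x)\coloneqq\left(r_0+l_1,\ \dots,\ r_{n-1}+l_n,\ x_n^2\overline{x_0}\right).
\]
Multiplying $x_j$ by a phase multiplies $l_j$ and $r_j$ by the same phase. This gives the second part of (1). It also gives (3), since $\lambda_{j+1}-\lambda_j=\frac{b-a}n$ and $2\lambda_n-\lambda_0=2b-a$.

If $r_j\neq0$, then $s<\sum_{i\leq j}\nu_i$, so $l_{j+1}=0$. With $u\coloneqq\min\{\nu_0,\nu_n\}\leq\frac12$, we thus have
\[
 \|F(x)\|^2=1-|l_0|^2-|r_n|^2+\nu_0\nu_n^2=1-u-\min\{\nu_n,1-\nu_n\}+\nu_0\nu_n^2 .
\]
Since $u^3\leq\nu_0\nu_n^2\leq u$, we get $1\geq\|F(x)\|^2\geq\frac12-u+u^3\geq\frac18$. This proves (1).

We turn to (2). Increasing $s$ by $h$ decreases no $\phi_j$, and increases their sum by at most $h$. Increasing $\nu_i$ by $h$ increases $\phi_i$ by at most $h$, increases no other $\phi_j$, and does not decrease their sum. Therefore
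\[
 \|\phi(\nu,s)-\phi(\nu',s')\|_{\ell^1}\leq|s-s'|+2\|\nu-\nu'\|_{\ell^1}.
\]
Let $d=\|x-x'\|\leq2$, and mark the objects attached to $x'$ with a prime. Then $\|\nu-\nu'\|_{\ell^1}\leq2d$, so $\|\phi-\phi'\|_{\ell^1}\leq6d$ and $\|(\nu-\phi)-(\nu'-\phi')\|_{\ell^1}\leq8d$. Since $|l_j|\leq|x_j|$ and $|l'_j|\leq|x'_j|$,
\[
 |l_j-l'_j|^2=(|l_j|-|l'_j|)^2+|l_j||l'_j|\,|\sgn x_j-\sgn x'_j|^2\leq|\phi_j-\phi'_j|+|x_j-x'_j|^2 .
\]
Hence $\|l-l'\|^2\leq8d$, and in the same way $\|r-r'\|^2\leq10d$. The last coordinate of $F$ changes by at most $3d$. Altogether, $\|F(x)-F(x')\|^2\leq36d+9d^2\leq64d$.
\end{proof}

\begin{theorem}\label{failure-thm}
Let $\eta\coloneqq2^{-38}$. For every $\eps\in(0,\frac{\sqrt2}2)$, there are finite dimensional metric spectral triples $X_1$ and $X_2$ such that $\Lspec(X_1,X_2)\leq\eps$ and
\[
 N_1\big(\{\kappa\leq(1-\eta)^2\}\big)>N_2\big(\{\kappa<(1+\eta)^2\}\big).
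\]
Consequently, every injection from the eigenvalues of $\D_1$ with $\kappa\leq(1-\eta)^2$ to the eigenvalues of $\D_2$ moves one of them by at least $2\eta\,\eps^{-1/2}$.
\end{theorem}

\begin{proof}
Define $0<a<b$ by $1+a=(1-3\eta)\eps^{-1/2}$ and $1+b=(1-\eta)\eps^{-1/2}$, so that $1+(2b-a)=(1+\eta)\eps^{-1/2}$. Let $n\geq\eps^{-3/2}$, so that $T\frac{b-a}n\leq\eta$. Let $F$, $\D_1$ and $\D_2$ be as in Lemma (\ref{F-lemma}), and let $X_j=(\CC,\CC^{n+1},\D_j)$. The two sides of the displayed inequality are $n+1$ and $n$. It remains to bound the distance.

Let $\theta\coloneqq2^{-15}$, so that $\theta^2/16=16\eta$. We claim that
\begin{equation}\label{key-eq}
 \forall x,x'\in\Sigma\qquad\left|\inner{x}{x'}-\theta^2\inner{F(x)}{F(x')}\right|\leq1-16\eta .
\end{equation}
Multiplying $x'$ by a phase, we may assume $\inner{x}{x'}\geq0$, so that $\inner{x}{x'}=1-\frac12d^2$ with $d=\|x-x'\|$. If $d>2\theta$, then the left-hand side is at most $1-2\theta^2+\theta^2$. If $d\leq2\theta$, then $\|F(x)-F(x')\|\leq\frac1{16}$, and the left-hand side is at most
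\[
 \left(\inner{x}{x'}-\theta^2\|F(x)\|^2\right)+\frac{\theta^2}{16}\leq1-\frac{\theta^2}{16}.
\]
This proves (\ref{key-eq}).

We extend $F$ to $\CC^{n+1}$ by positive homogeneity. Let $W$ be the projection which sets the last coordinate to $0$, so that $\D_1W=W\D_2$. Let
\[
 \mathcal R\coloneqq\{(x,\theta F(x)):x\in B_1\}\cup\{(\tfrac12Wy,y):y\in B_2\}.
\]
Vectors in $B_1\cup B_2$ have norm at most $r\coloneqq\sqrt\eps/(1-3\eta)$. Thus $\DN_2(\theta F(x))\leq\theta\frac{1+\eta}{1-3\eta}\leq1$ for $x\in B_1$. Also $\DN_1(Wy)\leq\DN_2(y)$. So $\mathcal R$ lies in $B_1\times B_2$, and it projects onto both factors.

Let $|t|\leq T$. For two elements of the first set, we apply (\ref{key-eq}) to the unit vectors in the directions of $x$ and $U_1^tx'$. With (3) of Lemma (\ref{F-lemma}), we obtain
\[
 |[z,z']_t|\leq(1-15\eta)r^2\leq\frac{1-15\eta}{1-6\eta}\,\eps\leq\eps .
\]
For one element of each set, $|[z,z']_t|\leq(\frac12+\theta)r^2\leq\eps$. For two elements of the second set,
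\[
 |[z,z']_t|\leq\tfrac34\|Wy\|\|Wy'\|+|y_n||y'_n|\leq\eps .
\]
The last step is the Cauchy--Schwarz inequality, as $\frac34\|Wy\|^2+|y_n|^2\leq\eps\|(1+|\D_2|)y\|^2\leq\eps$ for $y\in B_2$. By Lemma (\ref{tunnel-lemma}), $\Lspec(X_1,X_2)\leq\eps$.
\end{proof}

\section{Applications to Resolvents, Paths and Action Functionals}

Although our proof of Theorem (\ref{main-thm}) is nonlinear, its conclusion provides linear identifications. In particular, the spectral propinquity controls the isometric distance between resolvents, in the sense of \cite{PZ}.

\begin{corollary}
If $\Lspec(X_1,X_2)\leq\eps$, then there are isometries $V_j:\Hil_j\to\ell^2(\Z)$ such that
\[
 \left\|V_1(\D_1+i)^{-1}V_1^*-V_2(\D_2+i)^{-1}V_2^*\right\|\leq3C\sqrt\eps .
\]
The exponent $\frac12$ is optimal.
\end{corollary}

\begin{proof}
Index orthonormal eigenbases as in Theorem (\ref{main-thm}), and send the vectors of index $k$ to the $k$-th basis vector of $\ell^2(\Z)$. The difference above is then diagonal, with entries $(\lambda_k+i)^{-1}-(\mu_k+i)^{-1}$, where $(\pm\infty+i)^{-1}=0$. We have $|\lambda+i|\geq(1+|\lambda|)/\sqrt2$. Hence the $k$-th entry is bounded by $8\eps^2$ if $\kappa_k\leq C^{-2}$, and by $2\sqrt2\,C\sqrt\eps$ otherwise.

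For optimality, apply Proposition (\ref{range-prop}) to $(\CC,\CC,0)$, with $\kappa(\mu)=1$. One resolvent has rank one, while the other has two singular values at least $\sqrt\eps$. Their distance is thus at least $\sqrt\eps$ for any choice of isometries.
\end{proof}

The quadratic dependence on $\eps$ makes the space of metric spectral triples very far from a length space.

\begin{corollary}
Let $(X_t)_{t\in[0,1]}$ be a path of metric spectral triples which, for the spectral propinquity, is either rectifiable or H\"older continuous with exponent $\vartheta>\frac12$. Then all the operators $\D_t$ have the same eigenvalues, with the same multiplicities.
\end{corollary}

\begin{proof}
A rectifiable path has a Lipschitz parametrization, so we may assume $\Lspec(X_s,X_t)\leq K|s-t|^\vartheta$ with $K>0$. Fix $s,t\in[0,1]$ and $\lambda\in\R$, and go from $s$ to $t$ in $n$ equal steps. Let $\delta_n\coloneqq4K^2n^{-2\vartheta}(2+|\lambda|)^2$, so that $n\delta_n\to0$. For large $n$, Theorem (\ref{main-thm}) shows that each step moves the eigenvalues in $[\lambda-1,\lambda+1]$ injectively, by at most $\delta_n$. Hence $N_s(\{\lambda\})\leq N_t([\lambda-n\delta_n,\lambda+n\delta_n])$. Letting $n\to\infty$ gives $N_s(\{\lambda\})\leq N_t(\{\lambda\})$, and we conclude by symmetry.
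\end{proof}

We end with the action functionals $X\mapsto\Trace f(\D)$. Sufficient conditions for their convergence along a given sequence appear in \cite[Section 5]{L24}. We can now say exactly when such conditions can be dispensed with.

\begin{corollary}
Let $f:\R\to[0,\infty)$ be continuous.
\begin{enumerate}
\item Suppose that $f$ is supported in $[-R,R]$, and let $\omega_f$ be its modulus of continuity. If $\Lspec(X_1,X_2)\leq\eps\leq C^{-2}(1+R)^{-2}$, then
\[
 \left|\Trace f(\D_1)-\Trace f(\D_2)\right|\leq N_1([-R-1,R+1])\ \omega_f\big(4\eps^2(1+R)^2\big).
\]
\item If the support of $f$ is not compact, then $X\mapsto\Trace f(\D)$ is unbounded on every neighborhood of every metric spectral triple.
\end{enumerate}
Thus the action functional of $f$ is continuous for the spectral propinquity if, and only if, $f$ has compact support.
\end{corollary}

\begin{proof}
For (1), we use the enumerations of Theorem (\ref{main-thm}). If $f(\lambda_k)$ or $f(\mu_k)$ is nonzero, then $\kappa_k\leq\kappa(R)\leq C^{-2}$. So $|\lambda_k-\mu_k|\leq4\eps^2(1+R)^2\leq1$, and $|\lambda_k|\leq R+1$. Summing over these indices gives the estimate.

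For (2), fix $X$ and $\eps$. There is $\mu$ with $f(\mu)>0$ which satisfies the assumptions of Proposition (\ref{range-prop}). For every $n$, we obtain a metric spectral triple at distance at most $\eps$ from $X$, whose action is at least $nf(\mu)$. The functional is therefore discontinuous at every triple where it is finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} D.~Buchholz and J.~E.~Roberts, \emph{Bounded perturbations of dynamics}, Comm. Math. Phys. \textbf{49} (1976), 161--177.

\bibitem{Connes} A.~Connes, \emph{Noncommutative geometry}, Academic Press, San Diego, 1994.

\bibitem{DK} C.~Davis and W.~M.~Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{KO} N.~J.~Kalton and M.~I.~Ostrovskii, \emph{Distances between Banach spaces}, Forum Math. \textbf{11} (1999), 17--48, arXiv:math/9709211.

\bibitem{KKM} M.~G.~Krein, M.~A.~Krasnoselskii and D.~P.~Milman, \emph{On the defect numbers of linear operators in a Banach space and on some geometric questions} (Russian), Sbornik Trudov Inst. Mat. Akad. Nauk Ukr. SSR \textbf{11} (1948), 97--112.

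\bibitem{L22} F.~Latr\'emoli\`ere, \emph{The Gromov--Hausdorff propinquity for metric spectral triples}, Adv. Math. \textbf{404} (2022), 108393.

\bibitem{L24} F.~Latr\'emoli\`ere, \emph{Continuity of the spectrum of Dirac operators of spectral triples for the spectral propinquity}, Math. Ann. \textbf{389} (2024), 765--817, arXiv:2112.11000.

\bibitem{L26} F.~Latr\'emoli\`ere, \emph{Continuity of almost commutative manifolds for the spectral propinquity}, preprint (2026), arXiv:2603.19128.

\bibitem{Nowaczyk} N.~Nowaczyk, \emph{Continuity of Dirac spectra}, Ann. Global Anal. Geom. \textbf{44} (2013), 541--563, arXiv:1303.6561.

\bibitem{PZ} O.~Post and S.~Zimmer, \emph{Distances between operators acting on different Hilbert spaces}, preprint (2024), arXiv:2412.13165.

\end{thebibliography}

\end{document}
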